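# Surface randomness destroys bulk order for every continuous symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a random potential on two surface layers of a three-dimensional lattice system removes long-range order at every depth of the clean bulk. The potential is Gaussian and contains all harmonics, with arbitrarily small or large amplitudes. The theorem covers every compact connected symmetry group, every local order parameter and every positive temperature, with topological defects allowed. For a plain random field on one layer we prove a $1/\ln n$ bound on the squared surface magnetization at scale $n$. A separate one-loop renormalization group calculation gives correlations $(\ln r)^{-q}$ in non-Abelian $O(N)$ magnets, with $q\approx1.1$ for Heisenberg spins and $q=(N-1)/(N-2)$ for $N\ge19$.

Quenched disorder that fills a sample and breaks its continuous symmetry is incompatible with long-range order in four or fewer dimensions [1]. Aizenman and Wehr made this a theorem for the quantity to which the random field couples [2], and Dario, Harel and Peled supplied rates of decay [3].

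Feldman and Vinokur predicted that in three dimensions a disordered surface already suffices to destroy the order of the bulk [4]. Their evidence was the Larkin model and a functional renormalization group (RG) for the $XY$ model with weak disorder and no vortices. Radzihovsky and Zhang extended the calculation to cells of finite thickness, leaving defects and nonplanar distortions aside [5]. We know of no proof of the effect and of no nonlinear treatment of a non-Abelian symmetry. In this Letter we prove the destruction of bulk order in the full lattice model, without any elastic approximation. The result applies to $XY$ and Heisenberg magnets and to nematics on a random substrate.

The Imry-Ma estimate shows the origin of the effect. A twist of size $\ell$ costs an energy of order $\ell$, and the random energy of the $\ell^2$ surface sites under it is also of order $\ell$. Every octave of scales thus contributes equally, and their sum diverges. This argument, however, constrains only the spins that feel the disorder. Their average can vanish for reasons unrelated to the bulk, as it does for an infinitely strong random field.

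Two further facts carry the conclusion inward. The outermost spins can simulate any interaction among their neighbors, so the averaged free energy determines the entire statistics of the surface state. The surface state in turn determines the bulk state, much as Cauchy data determine a harmonic function.

The sites $x=(\mathbf x,z)$ of our model fill $\mathbb Z^2\times\{0,1,2,\dots\}$. The spins take values in an orbit $S\subset\mathbb R^m$, not a single point, of a compact connected group $G\subset SO(m)$. The orbit carries its invariant measure. Spheres give the $O(N)$ models, and the matrices $\mathbf n\otimes\mathbf n-\frac13$ give the Lebwohl-Lasher nematic. The Boltzmann weight is

$$
\exp\Big[\beta\sum_{\langle xy\rangle}\sigma_x\cdot\sigma_y+\sum_{x:\,z\le1}V_x(\sigma_x)\Big],\qquad V_x=\sum_k\lambda_k\xi_{x,k}Y_k , \tag{1}
$$

where $0<\beta<\infty$ and the $\xi_{x,k}$ are independent standard Gaussian variables. The harmonics $Y_k$ form an orthonormal basis of the polynomials on $S$, grouped into finite multiplets of $G$. The amplitudes $\lambda_k$ are positive, are equal within each multiplet, and obey $\sum_k\lambda_k\max|Y_k|<\infty$. The law of $V_x$ is therefore $G$-invariant and has full support in the continuous functions on $S$. For $XY$ spins this is the periodic disorder of Ref. [4] with all harmonics present.

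Let $\Lambda_n$ be the box $-n\le x_1,x_2\le2n$, $0\le z\le n$. Integrating out the rest of a larger sample leaves a positive measure $\pi$ on the spins adjacent to $\Lambda_n$, independent of the disorder inside. We allow any such *exterior* $\pi$, and by conditioning we may take it nonrandom. Free, fixed and periodic samples are all included.

Thermal averages are written $\langle\cdot\rangle$, thermal covariances $\langle\cdot\,;\cdot\rangle$, and disorder averages $\mathbb E$. For an observable $f$ let $f_{\mathbf x}$ be its translate along the surface, and put

$$
\bar f_n=n^{-2}\sum_{\mathbf x\in Q_n}f_{\mathbf x},\qquad Q_n=\{0,\dots,n-1\}^2 .
$$

*Theorem 1. Let $f$ be a continuous function of finitely many spins, at any depths, such that $\int_Gf(g\sigma)\,dg=0$ for all $\sigma$. Then*

$$
\lim_{n\to\infty}\ \sup_\pi\ \mathbb E\langle\bar f_n^{\,2}\rangle=0 . \tag{2}
$$

In particular, the spin correlation function of a magnet, averaged over pairs of points in a growing square at any fixed depth, tends to zero. A uniform field $h$ changes the weights in $\Lambda_n$ by a factor $e^{O(hn^3)}$. Hence the spontaneous magnetization of a laterally periodic sample, defined by taking the volume to infinity and then $h\to0$, also vanishes at every depth.

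We begin with two inequalities that hold even if some $\lambda_k$ vanish or only one layer is disordered. Throughout, $n$ is large and the constants $C$ do not depend on $n$ or $\pi$. Let $f$ be a polynomial. Add a test field $tn^2\bar f_n$ with $|t|\le n^{-1/2}$ to the exponent in (1), and put $a_n=\sup_{\pi,t}|\mathbb E\langle\bar f_n\rangle_t|$. The first inequality is a version of Griffiths' relation between order and response [6]:

$$
\sup_\pi\mathbb E\langle\bar f_n^{\,2}\rangle\le C\,(a_n^2+1/n). \tag{3}
$$

To prove it, take $t=n^{-1/2}$ and $\Psi=\ln\langle\exp(tn^2\bar f_n)\rangle$. Integration over the field gives $|\mathbb E\Psi|\le tn^2a_n$. Since $|\partial\Psi/\partial\xi_{x,k}|\le2\lambda_k\max|Y_k|$ and there are $O(n^2)$ disordered sites, the Gaussian Poincaré inequality gives $\operatorname{Var}\Psi\le Cn^2$. The identity $\langle\exp(tn^2\bar f_n-\Psi)\rangle=1$ implies $\langle(tn^2\bar f_n-\Psi)_+^2\rangle\le2$. Dividing by $tn^2=n^{3/2}$, we obtain (3) for the positive part of $\bar f_n$. Reversing the sign of $t$ treats the negative part.

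The second inequality is of the Bogoliubov type [7]. Let $G$ act on potentials by $(gV)(\sigma)=V(g^{-1}\sigma)$, and fix a generator $X$ of $G$. Let $B(V,\sigma)$ be a smooth function of spins and Gaussian coefficients in the disordered layers, within a distance $r\le n^{1/4}$ of the origin. Write $\dot B$ for the derivative of $B(e^{\theta X}V,e^{\theta X}\sigma)$ at $\theta=0$, and assume that $B$ and $\dot B$ are bounded. Put $\chi(\mathbf x,\mathbf y)=\mathbb E\langle B_{\mathbf x};B_{\mathbf y}\rangle_t$. If $\sum_{\mathbf y\in Q_n}\chi(\mathbf x,\mathbf y)^2\le\Gamma^2$ for all $\mathbf x\in Q_n$, then

$$
\Big(n^{-2}\sum_{\mathbf x\in Q_n}\mathbb E\langle\dot B_{\mathbf x}\rangle_t\Big)^2\le\frac{C\,\Gamma}{\sqrt{\ln n}}, \tag{4}
$$

with $C$ independent of $B$, $r$ and $t$.

For the proof take a profile $0\le s_x\le1$ supported in $\Lambda_n$, and let $g_\theta$ rotate $\sigma_x$ and $V_x$ by $e^{\theta s_xX}$. Let $U(\sigma)$ be the nonrandom part of the exponent. Denote by $Z^\theta$ and $\langle\cdot\rangle^\theta$ the partition function and the average with $U(g_\theta\sigma)$ in place of $U(\sigma)$. The substitution $(V,\sigma)\to(g_\theta V,g_\theta\sigma)$ preserves $\pi$ and the law of the disorder. Thus $\mathbb E\ln Z^\theta$ and $\mathbb E\langle A\circ g_\theta\rangle^\theta$ are independent of $\theta$ for any observable $A$. Differentiating the first twice and the second once at $\theta=0$, we find

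$$
\mathbb E\langle\partial_\theta U;\partial_\theta U\rangle_t=-\mathbb E\langle\partial^2_\theta U\rangle_t,\qquad
\mathbb E\langle\partial_\theta A\rangle_t=-\mathbb E\langle A;\partial_\theta U\rangle_t . \tag{5}
$$

Let $\ell$ be a power of two between $n^{1/4}$ and $n^{1/2}$. Cut $Q_n$ into at most $4n^2/\ell^2$ rectangles $I$ with sides at most $\ell$, and take $A=\sum_{\mathbf x\in I}B_{\mathbf x}$. Let $s$ equal one on a box of size $O(\ell)$ containing the support of $A$, and let it fall linearly to zero over a distance $\ell$. Then $\partial_\theta A=\sum_{\mathbf x\in I}\dot B_{\mathbf x}$, and

$$
|\partial_\theta^2U|\le C\sum_{\langle xy\rangle}(s_x-s_y)^2+C|t|\ell^2\le C\ell .
$$

Equation (5) and the Cauchy-Schwarz inequality give

$$
\Big(\sum_{\mathbf x\in I}\mathbb E\langle\dot B_{\mathbf x}\rangle_t\Big)^2\le C\ell\sum_{\mathbf x,\mathbf y\in I}\chi(\mathbf x,\mathbf y).
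$$

Call the left side of (4) $a^2$. Summing over the rectangles and using Cauchy-Schwarz again, we get $n^2a^2\le C\ell^{-1}\sum_{|\mathbf x-\mathbf y|<\ell}|\chi(\mathbf x,\mathbf y)|$, with distances in the maximum norm. The number of allowed values of $\ell$ is of order $\ln n$, and the sum over them is

$$
n^2a^2\ln n\le C\sum_{\mathbf x,\mathbf y\in Q_n}\frac{|\chi(\mathbf x,\mathbf y)|}{1+|\mathbf x-\mathbf y|}\le Cn^2\,\Gamma\sqrt{\ln n}.
$$

This proves (4).

The simplest application is to the spins that couple directly to a random field.

*Theorem 2. In the $O(N)$ model with $N\ge2$, let $V_x=\lambda\,h_x\cdot\sigma_x$ on the layer $z=0$ and $V_x=0$ elsewhere, with $\lambda>0$ and independent standard Gaussian vectors $h_x$. Let $M_n$ be the average spin of $Q_n\times\{0\}$. Then*

$$
m_n^2\equiv\sup_\pi\mathbb E\langle|M_n|^2\rangle\le C/\ln n . \tag{6}
$$

Take $f=\sigma_0^i$, $r=\lfloor n^{1/4}\rfloor$ and $B=M_r^j$ with $j\ne i$. Choose $X$ so that $\dot B=M_r^i$. As in the Schwartz-Soffer inequality [8], Gaussian integration by parts gives

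$$
\chi(\mathbf x,\mathbf y)=\frac1{\lambda r^2}\sum_{\mathbf v\in\mathbf y+Q_r}\mathbb E\big[h^j_{\mathbf v}\langle B_{\mathbf x}\rangle_t\big].
$$

The $h^j_{\mathbf v}$ are orthonormal, so Jensen's and Bessel's inequalities yield $\sum_{\mathbf y}\chi^2\le\lambda^{-2}\mathbb E\langle B_{\mathbf x}^2\rangle_t$. The part of the test field inside $\Lambda_r+\mathbf x$ changes probabilities by a bounded factor, because $|t|r^2\le1$. The rest of the system is an exterior for this box. We may therefore take $\Gamma=Cm_r$.

The average of $\dot B_{\mathbf x}$ over $Q_n$ differs from $M_n^i$ by $O(r/n)$. Equations (3) and (4) then give $m_n^2\le C(m_r/\sqrt{\ln n}+1/n)$. For $u_n=m_n\sqrt{\ln n}$ this implies $u_n^2\le C(u_r+1)$. By induction $u_n$ is bounded, which is (6).

We now turn to the bulk and prove Theorem 1. By uniform approximation we may take $f$ to be a polynomial with zero average over $G$. By (3) it is enough to show that $a_n\to0$. Suppose instead that $|\mathbb E\langle\bar f_n\rangle_t|\ge\delta>0$ along a sequence of $n$, $\pi$ and $t$.

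Move the origin to a uniformly chosen point of $Q_n$, and regard the potential $V$ and the Gibbs measure $\mu$ as a random pair. Far from the origin extend $V$ by independent copies and $\mu$ arbitrarily. The law of $V$ is fixed and $S$ is compact, so a subsequence converges in law to a pair $(V,\mu)$ on the half-space. This is a metastate in the sense of Ref. [2]. It obeys $|\mathbb E\mu(f)|\ge\delta$, and two further properties pass to the limit by continuity:

(i) $\mu$ is a Gibbs state for the weight (1), since $t\to0$.

(ii) For every finite set $P$ of disordered sites, the cavity measure $\rho\propto\exp[-\sum_{x\in P}V_x(\sigma_x)]\,\mu$ is independent of $V_P$.

Fix $g\in G$ and let $(V',\mu')$ be the rotated pair, with cavity measure $\rho'$. It also has properties (i) and (ii). We show in three steps that the two pairs have the same law. Then $\mathbb E\mu(f)=\mathbb E\mu(f\circ g)$ for every $g$, and averaging over $G$ gives the contradiction $\mathbb E\mu(f)=0$.

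The first step is to show that the averaged free energy of a patch is isotropic:

$$
\mathbb E\ln\rho(e^{u})=\mathbb E\ln\rho'(e^{u})\quad\text{for every continuous }u=\sum_{x\in P}u_x(\sigma_x). \tag{7}
$$

Take $B=b(V_P)Y_k(\sigma_v)$, where $v\in P$ and $b$ is a smooth, compactly supported function of finitely many multiplets of coefficients. Put $\zeta=\xi_{v,k}b-\partial b/\partial\xi_{v,k}$. If $P+\mathbf x$ and $P+\mathbf y$ are disjoint, then at finite $n$

$$
\chi(\mathbf x,\mathbf y)=\lambda_k^{-1}\,\mathbb E\Big[b_{\mathbf y}\frac{\partial\langle B_{\mathbf x}\rangle_t}{\partial\xi_{v+\mathbf y,k}}\Big]=\lambda_k^{-1}\,\mathbb E\big[\zeta_{\mathbf y}\langle B_{\mathbf x}\rangle_t\big].
$$

The $\zeta_{\mathbf y}$ are centered and identically distributed, and they are independent for disjoint translates of $P$. Split the points $\mathbf y$ into finitely many sparse sublattices and apply Bessel's inequality on each. The overlapping translates add a bounded number of bounded terms. Hence $\Gamma$ is independent of $n$, and (4) gives $\mathbb E\mu(\dot B)=0$ in the limit.

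The span of these observables $B$ is closed under rotations, and every element of $G$ has the form $e^X$. Integrating along $e^{\theta X}$, we obtain

$$
\mathbb E\big[b(V_P)\,\mu(Y_k(\sigma_v))\big]=\mathbb E\big[b(V'_P)\,\mu'(Y_k(\sigma_v))\big].
$$

By (ii), the conditional expectation of $\mu(Y_k(\sigma_v))$ given $V_P=u$ is the derivative of $\mathbb E\ln\rho(e^u)$ in the direction $Y_k(\sigma_v)$. Since $b$ is arbitrary, the two sides of (7) have equal derivatives for almost every $u$. By continuity and full support they have equal derivatives for every $u$. Both sides vanish at $u=0$ and polynomials are dense, so (7) follows.

The second step extends (7) from one-spin potentials to arbitrary interactions. The use of auxiliary spins for this purpose is borrowed from universal spin models [9]. Let $Q$ be a large square, $Q^+$ its enlargement by one site on each side, and $P=Q^+\times\{0,1\}$. Call the sites of $Q\times\{0\}$ with $x_1+x_2$ even *controls*, and call their neighbors *targets*. Each control has five neighbors, all in $P$, and no two controls are adjacent. Controls and targets together form a connected set containing $Q\times\{0\}$.

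Fix $u$ on the remaining sites of $P$, and integrate out those spins with the weight $e^u$. By (i), the resulting density of $\rho$ on controls and targets has the form

$$
F(\sigma_{\mathcal T})\prod_c\exp\Big(\beta\sigma_c\cdot\sum_{y\sim c}\sigma_y\Big).
$$

Here $c$ runs over the controls and $\mathcal T$ is the set of targets. The random function $F$ is continuous and lies between two nonrandom positive constants. Define $F'$ from $\rho'$ in the same way.

In (7) let the weights $e^{u_x}d\sigma_x$ converge weakly to arbitrary nonzero finite positive measures $\nu_x$. The bounds on $F$ justify the limit. Choose $K$ target configurations $\alpha^1,\dots,\alpha^K$ and take $\nu_y=\sum_i\delta_{\alpha_y^i}$ on each target. Equation (7) now says that

$$
\mathbb E\ln\sum_{\{i_y\}}F\big(\{\alpha_y^{i_y}\}\big)\prod_cW_c\big(\{i_y\}_{y\sim c}\big) \tag{8}
$$

is unchanged when $F$ is replaced by $F'$. The sum runs over all labelings of the targets by $1,\dots,K$. Each $W_c$ is a table of $K^5$ positive numbers,

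$$
W_c\big(\{i_y\}\big)=\int e^{\beta\tau\cdot w}\,\nu_c(d\tau),\qquad w=\sum_{y\sim c}\alpha_y^{i_y}.
$$

For a dense set of choices of the $\alpha^i$, the $K^5$ vectors $w$ belonging to each control are distinct, because every coincidence is a nontrivial analytic condition. We claim that the functions $e^{\beta\tau\cdot w}$ of $\tau\in S$ are then linearly independent.

A difference $d$ of two of these vectors is a sum of differences of points of $S$. If $d\cdot\tau$ were constant on $S$, we would have $d\cdot d=0$. So $d\cdot X\tau$ is a nonzero analytic function of $(X,\tau)$, and some pair $(X,\tau)$ makes all of these finitely many functions nonzero. The exponents $\beta w\cdot e^{\theta X}\tau$ are then entire functions of $\theta$ with no constant pairwise differences. Borel's theorem states that the exponentials of such functions are linearly independent [10], which proves the claim.

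It follows that, as $\nu_c$ varies, the tables $W_c$ fill a convex cone that spans $\mathbb R^{K^5}$. Such a cone has nonempty interior. Expression (8) is real analytic in the table entries on the whole positive orthant, again by the bounds on $F$. Its invariance under $F\to F'$ therefore extends to all positive tables.

Now let each table tend to one when its five labels agree and to zero otherwise. In one table insert an additional weight $\omega_i>0$ for the common label $i$. By connectedness only the constant labelings survive, and

$$
\mathbb E\ln\sum_i\omega_iF(\alpha^i)=\mathbb E\ln\sum_i\omega_iF'(\alpha^i).
$$

The measures $\sum_i\omega_i\delta_{\alpha^i}$ are weakly dense among all positive measures on target configurations. Consequently

$$
\mathbb E\ln\rho(Ae^{u})=\mathbb E\ln\rho'(Ae^{u}) \tag{9}
$$

for every $u$ and every positive continuous function $A$ of the controls and targets.

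Take $A=1+\varepsilon\psi$ in (9) and expand in $\varepsilon$. The bounded random variable $\rho(\psi e^u)/\rho(e^u)$ has the same moments as its primed version, and hence the same law. This holds for every continuous $\psi$, so by linearity it holds jointly for any finite collection of them. By (ii), these are the conditional laws of $\mu(\psi)$ and $\mu'(\psi)$ given that the potential on $P$ equals $u$. Let $Q$ grow to the whole plane. Writing $\mu_0$ for the marginal on the layer $z=0$, we conclude that $(V,\mu_0)$ and $(V',\mu'_0)$ have the same law.

The third step is unique continuation: two Gibbs states $\mu_1,\mu_2$ for the same $V$ that agree on the layer $z=0$ are equal. States determined by their correlations in a strip were studied in Ref. [11], and here the property can be checked directly.

Suppose that $\mu_1$ and $\mu_2$ agree on a set $\Omega$ that contains a site $x$ and all its neighbors except one, $y$. Let $w$ be the sum of the other neighboring spins, and set $V_x=0$ if $x$ is clean. Given the other spins, $\sigma_x$ has density $\exp[\beta\tau\cdot(\sigma_y+w)+V_x(\tau)]/Z$, where $Z$ is a positive continuous function of $\sigma_y+w$. For continuous $\psi$ and any local continuous function $A$ on $\Omega\setminus\{x\}$, we have

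$$
\mu_i\Big(A\,\psi(\sigma_x)\,e^{-\beta\sigma_x\cdot w-V_x(\sigma_x)}\Big)=\mu_i\Big(\frac AZ\int e^{\beta\tau\cdot\sigma_y}\psi(\tau)\,d\tau\Big). \tag{10}
$$

The left side does not depend on $i$.

The integrals on the right are dense in the continuous functions of $\sigma_y$. Indeed, a signed measure $\nu$ that annihilates all of them satisfies

$$
0=\iint e^{\beta\tau\cdot\sigma}\nu(d\tau)\nu(d\sigma)=\sum_{j\ge0}\frac{\beta^j}{j!}\Big\|\int\sigma^{\otimes j}\,\nu(d\sigma)\Big\|^2 ,
$$

so all its moments vanish and $\nu=0$. Thus $\mu_1/Z$ and $\mu_2/Z$ agree on $(\Omega\setminus\{x\})\cup\{y\}$. Since $Z$ depends only on these spins, $\mu_1$ and $\mu_2$ agree there too. The conditional law of $\sigma_x$ then extends the agreement to $\Omega\cup\{y\}$. Starting from the surface, we add the sites of the next layer one at a time and continue by induction in $z$.

The map $(V,\mu)\mapsto(V,\mu_0)$ is therefore continuous and one-to-one on the closed set of pairs obeying (i). By the Lusin-Souslin theorem, a continuous injection between Polish spaces has a Borel inverse on its image [12]. The equality of laws found in the second step hence extends to $(V,\mu)$ and $(V',\mu')$. This completes the proof of Theorem 1.

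Next we ask how slowly the correlations decay in a non-Abelian magnet at weak disorder and low temperature. This part is a one-loop RG calculation with the same standing as those of Refs. [4,5]. It is not a proof, and the theorems do not depend on it.

Let $R(\phi)$ be the covariance of the random potential for two spin directions at angle $\phi$, in units of the squared stiffness $J^2$ and normalized as in Ref. [14]. A spin wave with in-plane momentum $p$ decays as $e^{-|p|z}$ and has surface propagator $1/(J|p|)$. The one-loop correction to $R$ thus has the same vertices as for bulk disorder in four dimensions [13,14], with $\int d^2p/p^2$ in place of $\int d^4p/p^4$.

There is one difference. Modes confined near the surface cannot renormalize the bulk stiffness. They generate only a surface gradient term, which is irrelevant compared with $|p|$. The term $-4(N-2)RR''(0)$ of the bulk equation, which describes the flow of $J^{-2}$, is therefore absent. With $l$ the logarithm of the length scale,

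$$
\frac{dR}{dl}=\mathcal B[R]\equiv R''^2-2R''R''(0)+(N-2)\Big[\frac{R'^2}{\sin^2\phi}-2R''(0)R'\cot\phi\Big]. \tag{11}
$$

For $N\ge3$, the critical fixed point $R_*$ of the bulk random-field model in $4+\epsilon$ dimensions obeys [14]

$$
\mathcal B[R_*]+\kappa R_*=0,\qquad\kappa=2(N-2)\eta-\epsilon,\qquad\eta=-2R_*''(0)\ge\frac{\epsilon}{N-2}.
$$

Since $\kappa>0$ and $\mathcal B$ is quadratic, $R=R_*/(\kappa l)$ solves (11). The bulk and surface flows differ by a multiple of $R$, so the shape of $R$ follows the same trajectories in both. The only unstable direction of $R_*$ is its amplitude [15], so our solution is attractive. Higher loops are suppressed by powers of $1/l$.

Each momentum shell multiplies the spin correlation function by $1+2(N-1)R''(0)\,dl$. For two spins at depth $z$ and separation $r\gg z\gg1$, only wavelengths between $z$ and $r$ contribute. Hence

$$
\mathbb E\langle\sigma_x\cdot\sigma_y\rangle\propto\Big(\frac{\ln z}{\ln r}\Big)^{q},\qquad q=\frac{(N-1)\eta}{2(N-2)\eta-\epsilon}. \tag{12}
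$$

The published values $\eta/\epsilon=5.5,\ 0.79,\ 0.42$ for $N=3,4,5$ [14] all give $q\approx1.1$. For $N\ge19$ one has $\eta=\epsilon/(N-2)$ [15], so $q=(N-1)/(N-2)$. The RG thus predicts quasi-long-range order for these magnets, whereas bulk random fields destroy it for $N\ge3$ [13].

Theorem 2 requires $q\ge1$, a bound that (12) saturates as $N\to\infty$. For $N=2$ the phase variance $(2\pi^2/9)\ln\ln r$ of Ref. [5] gives $q=\pi^2/9$, in agreement with the bound. The preprint of Ref. [4] has half this coefficient, which for Gaussian phase fluctuations would violate (6).

What remains unproved? Theorem 1 uses two disordered layers and all harmonics. For a plain random field on a single layer we have established only the surface bound (6). Theorem 1 also gives no rate. It keeps the depth fixed as $n$ grows, since order is expected to survive over distances shorter than the depth [4]. The persistence of quasi-long-range order, as opposed to faster decay, rests on the RG alone.

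In conclusion, generic disorder of any strength in two surface layers makes every local order parameter of a continuous symmetry vanish at every depth of a three-dimensional sample, at all positive temperatures. More strongly, the joint law of the disorder and the limiting Gibbs state is invariant under the full group. The RG indicates that the lost order is replaced by logarithmically decaying correlations in non-Abelian magnets as well as in the $XY$ model.

---

[1] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970); Y. Imry and S.-K. Ma, Phys. Rev. Lett. **35**, 1399 (1975).

[2] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[3] P. Dario, M. Harel, and R. Peled, arXiv:2101.01711.

[4] D. E. Feldman and V. M. Vinokur, Phys. Rev. Lett. **89**, 227204 (2002); arXiv:cond-mat/0205656.

[5] L. Radzihovsky and Q. Zhang, arXiv:0905.2019; Q. Zhang and L. Radzihovsky, arXiv:0912.4573.

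[6] R. B. Griffiths, Phys. Rev. **152**, 240 (1966).

[7] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967). For a replica version applied to bulk random fields, see H. G. Schuster, Phys. Lett. A **60**, 89 (1977).

[8] M. Schwartz and A. Soffer, Phys. Rev. Lett. **55**, 2499 (1985).

[9] G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).

[10] É. Borel, Acta Math. **20**, 357 (1897); S. Lang, *Introduction to Complex Hyperbolic Spaces* (Springer, 1987), Ch. VII.

[11] R. Kuik, Commun. Math. Phys. **115**, 177 (1988).

[12] A. S. Kechris, *Classical Descriptive Set Theory* (Springer, 1995), Sec. 15.A.

[13] D. S. Fisher, Phys. Rev. B **31**, 7233 (1985); D. E. Feldman, Phys. Rev. B **61**, 382 (2000).

[14] D. E. Feldman, arXiv:cond-mat/0010012, Eqs. (4)–(6) and Table I.

[15] M. Tissier and G. Tarjus, arXiv:cond-mat/0606698; M. Baczyk, G. Tarjus, M. Tissier, and I. Balog, arXiv:1312.6375.
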